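# A short proof, in ZFC, that the clone lattice on a regular cardinal is not dually atomic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that the clone lattice on a set of regular cardinality $\lambda$ is not dually atomic if $2^\lambda=\lambda^+$. We give a short elementary proof that needs no assumption on cardinal arithmetic and treats countable and uncountable $\lambda$ together.

## 1. Introduction

A *clone* on a set $X$ is a set of finitary operations on $X$ that contains the projections and is closed under composition. The clones form a lattice whose top element is the clone $\mathcal O$ of all operations. This lattice is *dually atomic* if every clone other than $\mathcal O$ lies in a coatom, also called a maximal or precomplete clone. This holds for finite $X$. Gavrilov [1] asked in 1959 whether it holds for countably infinite $X$.

**Previous results.** Goldstern and Shelah gave a negative answer in two cases.

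- In [3], $X$ is countable and the continuum hypothesis is assumed, though they remark that its full strength is not needed. They obtain an interval $[\mathcal C,\mathcal O]$ that is a chain without a coatom.
- In [4], $|X|=\lambda$ is regular and uncountable, and $2^\lambda=\lambda^+$ is assumed. Here they obtain only a cofinal chain in $[\mathcal C,\mathcal O)$.

Both proofs use "creatures", which are trees carrying a notion of largeness. To my knowledge these are the best results and the only proofs available. Whether the conclusion is provable in ZFC is left open in [4]. Problem F of the survey [2] asks this for even one infinite set.

**What is new.** We prove the following in ZFC.

> **Theorem.** Let $\lambda$ be an infinite regular cardinal. There is a clone $\mathcal C\ne\mathcal O$ on $\lambda$ such that the interval $[\mathcal C,\mathcal O]$ is a chain without a coatom. In particular, the clone lattice on a set of size $\lambda$ is not dually atomic.

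This contains the main theorems of [3] and [4] and removes their hypotheses on cardinal arithmetic. It therefore answers Gavrilov's question in ZFC and solves Problem F.

The proof has two lemmas. The constructions in [3, 4] make operations comparable one pair at a time, using trees, partition theorems and fusion. Lemma 1 shows that this work can be skipped, because *every* uniform ultrafilter makes all operations comparable at once. It remains to choose an ultrafilter whose members are not too sparse. Lemma 2 does this by counting intervals.

Several ingredients come from [3, §1]: clones defined by growth conditions, a variant of the functions $h_A$, the bounds $(gh_A)^k$, and the use of $\min$ in Lemma 1. Building an ultrafilter by repeatedly escaping a non-dominating family of functions is a standard device, as in Ketonen [5]. No result from these papers is assumed.

### Notation

Fix an infinite regular cardinal $\lambda$. Intervals are intervals of ordinals below $\lambda$. An ultrafilter on $\lambda$ is *uniform* if all its members are unbounded. We write $\langle\mathcal C,v\rangle$ for the clone generated by $\mathcal C\cup\{v\}$.

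Let $G$ be the set of nondecreasing functions $g:\lambda\to\lambda$ with $g(x)\ge x$ for all $x$. It is closed under composition. We write $fg$ for $f\circ g$, and $g^k$ for the $k$-th iterate, where $k$ always denotes a positive integer. We write $f\le^* g$ if $f(x)\le g(x)$ for all sufficiently large $x<\lambda$. On $G$, composition respects both $\le$ and $\le^*$ in each argument.

For unbounded $A\subseteq\lambda$, define $h_A\in G$ by
$$h_A(x)=\min\{a\in A: a\ge x\}.$$
Shrinking $A$ can only increase $h_A$.

## 2. Every uniform ultrafilter gives a chain

For a uniform ultrafilter $U$, let $\mathcal C_U$ be the set of operations $u$ for which there is $A\in U$ with
$$u(\vec x)\le h_A(\max\vec x)\quad\text{for all }\vec x .$$
This inequality says exactly that $[0,a]$ is closed under $u$ for every $a\in A$. Since $U$ is closed under finite intersections, $\mathcal C_U$ is a clone.

**Lemma 1.** *The clones containing $\mathcal C_U$ form a chain.*

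*Proof.* For an operation $u$ and $a<\lambda$, put $u[a]=\{u(\vec x):\max\vec x\le a\}$.

Let $u,v$ be any two operations. For each $a$, either every element of $u[a]$ is at most some element of $v[a]$, or the same holds with $u$ and $v$ exchanged. As $U$ is an ultrafilter, we may assume by symmetry that the first alternative holds for all $a$ in some $A\in U$.

Let $m$ be the arity of $v$. For each $\vec x$, apply this with $a=h_A(\max\vec x)$ to choose
$$z_1(\vec x),\dots,z_m(\vec x)\le h_A(\max\vec x)\quad\text{with}\quad u(\vec x)\le v\bigl(z_1(\vec x),\dots,z_m(\vec x)\bigr).$$
The operations $z_i$ belong to $\mathcal C_U$. So does $c(\vec x,y)=\min(u(\vec x),y)$, because $c(\vec x,y)\le y$. Since
$$u(\vec x)=c\bigl(\vec x,\,v(z_1(\vec x),\dots,z_m(\vec x))\bigr),$$
we have $u\in\langle\mathcal C_U,v\rangle$.

Thus, of any two operations, one generates the other over $\mathcal C_U$. If two clones $\mathcal D,\mathcal E\supseteq\mathcal C_U$ were incomparable, any $u\in\mathcal D\setminus\mathcal E$ and $v\in\mathcal E\setminus\mathcal D$ would contradict this. ∎

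## 3. Choosing the ultrafilter

**Lemma 2.** *There is a uniform ultrafilter $U$ on $\lambda$ such that for every $g\in G$ there is $f\in G$ with*
$$f\not\le^*(gh_A)^k\quad\text{for all }A\in U\text{ and all }k.$$

*Proof.* For $g\in G$, call a set of the form $[y,g(y))$ a *$g$-interval*. We first note two facts, for unbounded $A\subseteq\lambda$ and $x,z<\lambda$.

**(a)** If $z\le(gh_A)^k(x)$, then $A\cap[x,z)$ can be covered by $k$ $g$-intervals.

**(b)** If $z>(gh_A)^{k+1}(x)$, then it cannot.

To see these, cover $A$ greedily. Put $a_0=h_A(x)$ and $a_{i+1}=h_A(g(a_i))$, so that $g(a_i)=(gh_A)^{i+1}(x)$. In case (a), the intervals $[a_i,g(a_i))$ for $i<k$ form a cover. In case (b), all of $a_0,\dots,a_k$ lie in $A\cap[x,z)$. No $g$-interval contains both $a_i$ and $a_j$ with $i<j$, since $y\le a_i$ implies $g(y)\le g(a_i)\le a_j$. So $k$ intervals do not suffice.

*The recursion.* Let $\{g_\xi:\xi<\mathfrak d\}$ be a cofinal subset of $(G,\le^*)$ of least possible cardinality $\mathfrak d$. Then $\mathfrak d>\lambda$. Indeed, given $p_\alpha\in G$ for $\alpha<\lambda$, the function $x\mapsto(\sup_{\alpha\le x}p_\alpha(x))+1$ lies in $G$ by regularity, and it eventually exceeds each $p_\alpha$.

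For $\xi<\mathfrak d$ we construct families $F_\xi$ of unbounded subsets of $\lambda$, increasing with $\xi$ and closed under finite intersections. Along with them we construct sets $P_\xi\subseteq G$ such that
$$|P_\xi|\le|\xi|+\aleph_0,\qquad\text{and each }A\in F_\xi\text{ has }h_A\le^*p\text{ for some }p\in P_\xi. \tag{1}$$
Start with $F_0=\{\lambda\}$ and $P_0=\{\mathrm{id}\}$. At limit stages take unions, which preserves all the requirements.

Suppose $F_\xi$ and $P_\xi$ are given. There are fewer than $\mathfrak d$ functions $(g_\xi p)^{k+1}$ with $p\in P_\xi$ and $k\ge1$, so they are not cofinal. Hence there is $f_\xi\in G$ such that all the sets
$$S(p,k)=\{x: f_\xi(x)>(g_\xi p)^{k+1}(x)\}\qquad(p\in P_\xi,\ k\ge 1)$$
are unbounded.

Call $B\subseteq\lambda$ *$\xi$-thin* if there is $k$ such that, for all sufficiently large $x$, the set $B\cap[x,f_\xi(x))$ can be covered by $k$ $g_\xi$-intervals. Bounded sets are $\xi$-thin, and so is the union of two $\xi$-thin sets. Put
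$$F_{\xi+1}=\{A\setminus B: A\in F_\xi,\ B\text{ is $\xi$-thin}\},\qquad
P_{\xi+1}=\{f_\xi h_{S(p,k)}:p\in P_\xi,\ k\ge1\}.$$
Then $F_{\xi+1}$ contains $F_\xi$ and is closed under finite intersections, and $P_{\xi+1}$ satisfies the size bound.

To check the remaining requirements, let $A\in F_\xi$ with $h_A\le^*p\in P_\xi$, and let $B$ be $\xi$-thin with witness $k$. Write $S=S(p,k)$. For all sufficiently large $x\in S$,
$$f_\xi(x)>(g_\xi p)^{k+1}(x)\ge(g_\xi h_A)^{k+1}(x).$$
So, by (b), for all sufficiently large $x\in S$ the set $A\cap[x,f_\xi(x))$ cannot be covered by $k$ $g_\xi$-intervals, whereas $B\cap[x,f_\xi(x))$ can. Hence $A\setminus B$ meets $[x,f_\xi(x))$. Taking $x=h_S(y)$ for large $y$ shows that $A\setminus B$ is unbounded and that $h_{A\setminus B}\le^*f_\xi h_S$. This proves (1) at $\xi+1$ and completes the recursion.

*The ultrafilter.* Extend $\bigcup_{\xi<\mathfrak d}F_\xi$ to an ultrafilter $U$. If $B$ is $\xi$-thin, then $\lambda\setminus B\in F_{\xi+1}$, so $B\notin U$. In particular, $U$ is uniform.

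Given $g\in G$, choose $\xi$ with $g\le^*g_\xi$, and let $f=f_\xi$. If $A$ is unbounded and $f\le^*(gh_A)^k$, then $f_\xi\le^*(g_\xi h_A)^k$. By (a), $A$ is $\xi$-thin, so $A\notin U$. ∎

## 4. Proof of the theorem

Take $U$ from Lemma 2 and let $\mathcal C=\mathcal C_U$. We claim that
$$\langle\mathcal C,v\rangle\ne\mathcal O\quad\text{for every operation }v. \tag{2}$$

Given $v$, put $g(a)=\sup(v[a]\cup\{a\})$. Since $\lambda$ is regular, $g(a)<\lambda$, so $g\in G$. Every $u\in\langle\mathcal C,v\rangle$ satisfies, for some $A\in U$ and some $k$,
$$u(\vec x)\le(gh_A)^k(\max\vec x)\quad\text{for all }\vec x. \tag{3}$$
Indeed, (3) holds with $k=1$ for $v$ and for the members of $\mathcal C$. It is also preserved by composition. If $u_0,\dots,u_n$ satisfy (3), then intersecting their sets and taking the largest exponent gives a common pair $(A,k)$, and $u_0(u_1,\dots,u_n)$ satisfies (3) with $(A,2k)$.

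The function $f$ that Lemma 2 provides for $g$ satisfies no bound of the form (3). This proves (2), and in particular $\mathcal C\ne\mathcal O$.

By Lemma 1, $[\mathcal C,\mathcal O]$ is a chain. Let $\mathcal M\neq\mathcal O$ be any clone in it, and pick an operation $v\notin\mathcal M$. Then $\langle\mathcal C,v\rangle\not\subseteq\mathcal M$, so Lemma 1 and (2) give
$$\mathcal M\subsetneq\langle\mathcal C,v\rangle\subsetneq\mathcal O.$$
Thus $\mathcal M$ is not a coatom. ∎

The argument uses regularity and leaves open the case of singular cardinals [2, Problem G].

## References

1. G. P. Gavrilov, *Certain conditions for completeness in countable-valued logic* (Russian), Dokl. Akad. Nauk SSSR **128** (1959), 21–24.
2. M. Goldstern and M. Pinsker, *A survey of clones on infinite sets*, Algebra Universalis **59** (2008), 365–403. arXiv:math/0701030.
3. M. Goldstern and S. Shelah, *Clones from creatures*, Trans. Amer. Math. Soc. **357** (2005), 3525–3551. arXiv:math/0212379.
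4. M. Goldstern and S. Shelah, *All creatures great and small*, Trans. Amer. Math. Soc. **368** (2016), 7551–7577. arXiv:0706.1190.
5. J. Ketonen, *On the existence of P-points in the Stone–Čech compactification of integers*, Fund. Math. **92** (1976), 91–94.

Statements and numbering cited from [2–4] follow the arXiv versions.
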